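\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ot}{\tilde O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\Search}{\mathsf{Search}}
\newcommand{\tFix}{\mathsf{Fix}}
\newcommand{\tBig}{\mathsf{Big}}
\newcommand{\tSmall}{\mathsf{Small}}

\title{The Complexity of Matching Boxes in Multidimensional Strings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A box in a $d$-dimensional string is \emph{matching} if its opposite faces are equal. Such a box certifies a periodic tiling of space. For $d=2$ it is the matching frame studied by Boneh et al.\ (CPM 2024).

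For every fixed $d$, we decide whether a string with $N$ cells has a matching box, and find a smallest one, in $O(N\log^d N)$ time. We also $(1-\eps)$-approximate a largest one in $O(N\eps^{-d}\log^d N)$ time. Near-linear algorithms were previously known only in the plane.

Maximizing the perimeter exactly is much harder. In an $n\times\dots\times n$ string it is at least as hard as finding a clique of size $2d-4$ in an $n$-vertex graph. We match this bound asymptotically by a combinatorial algorithm whose exponent is $2d-4+o(1)$ as $d\to\infty$. Under the Combinatorial Clique Hypothesis, this determines the combinatorial exponent of the problem up to a vanishing additive term.
\end{abstract}

\section{Introduction}

Finding repetitions is one of the oldest tasks in string algorithms, and its version for arrays goes back to Karp, Miller and Rosenberg~\cite{KMR72}. In two dimensions, recent work has treated maximal repetitions~\cite{ALMS20,CRRWZ20}, quartics~\cite{CGG24} and matching frames~\cite{BFG24}. This paper concerns the last of these, in an arbitrary number of dimensions.

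A \emph{$d$-string} is a map $M\colon[n_1]\times\dots\times[n_d]\to\Sigma$, and its size is $N=n_1\cdots n_d$. A \emph{box} is a set $B=[\ell_1..r_1]\times\dots\times[\ell_d..r_d]$ with $\ell_i<r_i$ for all $i$. Its two \emph{faces in direction $i$} are the substrings formed by its cells with $i$th coordinate $\ell_i$ and $r_i$, respectively. The box is \emph{matching} if these two faces are equal for every $i$. The \emph{sides} of $B$ are the numbers $r_i-\ell_i$. Its \emph{perimeter} is twice their sum, and its \emph{volume} is their product. A \emph{maximum} matching box is one of largest perimeter.

Copies of a matching box can be glued along their faces to fill $\mathbb Z^d$ periodically, and every $2\times\dots\times2$ pattern of the result occurs in $M$. Hence a matching box in a valid patch of tiles proves that the tile set admits a periodic tiling. This is the role it plays in the work of Wang~\cite{Wang61}. Some tile sets admit tilings but no such certificate, both in the plane~\cite{Ber66,JR21} and in space~\cite{CuKa95}.

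Boneh, Fried, Golan, Kraus, Micl\u{a}u\c{s} and Shur~\cite{BFG24} began the algorithmic study of the planar case. They find a maximum matching frame of an $n\times n$ string in $\Ot(n^{2.5})$ time. They also give a $(1-\eps)$-approximation in $\Ot(N/\eps^4)$ time, which decides existence in near-linear time. That algorithm rests on a counting lemma for longest common prefixes, so it relies on faces being one-dimensional. We know of no earlier algorithm for $d\ge3$ and of no earlier superlinear lower bound in any dimension.

\paragraph{Our Results.}
The dimension $d\ge2$ is a constant throughout, and all our algorithms are deterministic. The first theorem approximates all matching boxes at once.

\begin{theorem}[Near-Linear Search]\label{thm:cover}
Given a $d$-string of size $N$ and $\eps\in(0,1)$, one can compute in $O(N\eps^{-d}\log^d N)$ time a list of matching boxes with the following property. Every matching box $B$ contains a listed box each of whose sides is at least $1-\eps$ times the corresponding side of $B$.
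\end{theorem}

Applying the theorem with parameters $1/2$ and $\eps/d$ gives the following.

\begin{corollary}\label{cor:decide}
In $O(N\log^d N)$ time one can decide whether a matching box exists and find one of minimum perimeter or volume. The maximum perimeter and the maximum volume can be $(1-\eps)$-approximated in $O(N\eps^{-d}\log^d N)$ time.
\end{corollary}

In the plane, this lowers the dependence on $\eps$ in~\cite{BFG24} from $\eps^{-4}$ to $\eps^{-2}$.

For the exact maximum we use the \emph{Combinatorial Clique Hypothesis} (see~\cite{ABV18,BG26}). It says that for no $k\ge3$ and $\delta>0$ does a combinatorial algorithm detect a $k$-clique in an $n$-vertex graph in $O(n^{k-\delta})$ time. As usual, ``combinatorial'' is an informal term that excludes fast matrix multiplication and related algebraic methods. Our reductions themselves are unconditional.

\begin{theorem}[Lower Bound]\label{thm:clique}
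For $d\ge5$, detecting a $(2d-4)$-clique in an $n$-vertex graph reduces in $O(n^d)$ time to finding a maximum matching box in one binary $d$-string with $n_1=\dots=n_d=O(n)$. Hence, under the Combinatorial Clique Hypothesis, combinatorial algorithms for the latter problem need $n^{2d-4-o(1)}$ time.
\end{theorem}

\begin{theorem}[Maximum Matching Box]\label{thm:exact}
For every $\eta>0$ there is a $d_0$ such that, for every $d\ge d_0$, a combinatorial algorithm finds a maximum matching box of an $n\times\dots\times n$ $d$-string in $O(n^{2d-4+\eta})$ time.
\end{theorem}

Under the hypothesis, the combinatorial complexity of the exact problem is therefore $N^{2-(4-o(1))/d}$ as $d\to\infty$, while detection stays near-linear. The exponent of $1/\eps$ in Corollary~\ref{cor:decide} is also optimal up to an additive constant.

\begin{corollary}\label{cor:eps}
Under the Combinatorial Clique Hypothesis, for $d\ge5$ and $c<d-4$, no combinatorial algorithm $(1-\eps)$-approximates the maximum perimeter in $\Ot(N\eps^{-c})$ time.
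\end{corollary}

Theorem~\ref{thm:clique} also bears on algebraic algorithms. For $d\ge9$, any near-linear exact algorithm would find cliques of size $k=2d-4$ in $n^{2k/3-\Omega(1)}$ time. The algorithm of Ne\v{s}et\v{r}il and Poljak~\cite{NP85} would not achieve this even with quadratic-time matrix multiplication. Our last theorem gives evidence that the exponent of $N$ tends to $2$ for all algorithms.

\begin{theorem}[Hypercliques]\label{thm:hyper}
Suppose that for some $\eps\in(0,1]$ and every $d$, a maximum matching box of a binary $d$-string can be found in $O(N^{2-\eps})$ time. Then for every $h\ge2$ and every sufficiently large even $k$, a $k$-hyperclique in an $h$-uniform $n$-vertex hypergraph can be detected in $O(n^{(1-\eps/4)k})$ time.
\end{theorem}

Exhaustive search for hypercliques has recently been beaten~\cite{Fis26,ALPPW26,CIMY26}. The conclusion of Theorem~\ref{thm:hyper} asks for more, namely a saving proportional to $k$ at a rate independent of $h$. We are not aware of such an algorithm. A consequence of the same form follows from the failure of the Orthogonal Vectors conjecture~\cite{ABDN18}.

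The threshold $d_0$ in Theorem~\ref{thm:exact} comes from Ramsey's theorem and is enormous. Our results do not settle the exact problem in small dimensions, and the lower bounds concern the perimeter only.

\subsection{High-Level Overview}

\paragraph{Near-Linear Search.}
We group the boxes into \emph{windows}, so that all boxes of a window contain a common innermost box. This step follows the reduction to surrounding frames in~\cite{BFG24}, and we implement it with well-separated pairs~\cite{CK95}. If the innermost box fails to match in some direction, we partition the candidate faces of that direction by their contents and recurse on each class. The recursion can be very unbalanced. However, a call never splits the same direction as its parent, and this allows a product potential to pay for all the work.

\paragraph{Maximum Matching Box.}
A box is described by $2d$ variables, and we must avoid enumerating four of them. We first rewrite the matching condition as a conjunction of monotone tests. For this we track class sizes up to a factor of two, as in heavy-path decompositions~\cite{ST83}. We then round as many variables as possible in each test. A variable that cannot be rounded lies close to the threshold of the test, so it is approximately a monotone function of the other variables. Ramsey's theorem now gives a dichotomy. Either two large groups of variables interact only after rounding and can be optimized separately, or four variables can be solved for in terms of the rest.

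\paragraph{Lower Bounds.}
A single cell can forbid all boxes that have a face at a given position and extend far enough in the other directions. On an antichain, such a one-sided condition tests equality. Constraints of this kind also underlie clique reductions for geometric problems on boxes~\cite{Chan10,GKWW12,GK23}. The obstacle here is that a face cannot test the position of its opposite face. We overcome it with a code that remains an antichain when any one coordinate is erased. The code uses the polynomial argument for the neighborliness of cyclic polytopes~\cite{Gale63}. It costs three coordinates at one corner of the box, and we spend one more at the opposite corner.

\section{Preliminaries}

We write $[i..j]=\{i,\dots,j\}$, $[i..j)=[i..j-1]$ and $[n]=[1..n]$. We work on a word RAM and compare letters in constant time. Hidden constants may depend on $d$, and $\Ot$ hides polylogarithmic factors. We assume that every $n_i$ is at least $2$, since otherwise there is no box.

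For a product $B=I_1\times\dots\times I_d$ of intervals and a position $p\in[n_i]$, the \emph{cross-section} $M_i(p,B)$ is the substring of $M$ on $I_1\times\dots\times I_{i-1}\times\{p\}\times I_{i+1}\times\dots\times I_d$. It does not depend on $I_i$. A box $B$ is matching if and only if $M_i(\ell_i,B)=M_i(r_i,B)$ for all $i$. The following fact holds because equal strings have equal parts.

\begin{fact}\label{fact:mono}
If $B'\subseteq B$ and $M_i(p,B)=M_i(p',B)$, then $M_i(p,B')=M_i(p',B')$.
\end{fact}

\begin{definition}[Window]
A \emph{window} $X$ consists of nonempty sets $L_i,R_i\subseteq[n_i]$ with $\max L_i<\min R_i$ for each $i\in[d]$. A box \emph{belongs to} $X$ if $\ell_i\in L_i$ and $r_i\in R_i$ for all $i$. The \emph{inner box} of $X$ is $B_X=\prod_i[\max L_i..\min R_i]$.
\end{definition}

The inner box belongs to $X$ and is contained in every box of $X$. We also need Ramsey's theorem for triples.

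\begin{fact}[\cite{Ram30}]\label{fact:ramsey}
For all $q$ and $K$ there is a $D$ such that, whenever the $3$-subsets of $[D]$ are colored with $q$ colors, some $K$-subset has all its $3$-subsets of the same color.
\end{fact}

\section{Data Structures}

We use the naming technique of Karp, Miller and Rosenberg~\cite{KMR72} and the bucketing used in partition refinement~\cite{PT87}.

\begin{lemma}\label{lem:names}
After $O(N\log^d N)$ preprocessing time, any list of $k$ rectangular substrings of the same shape can be partitioned into equality classes in $O(k)$ time. Each class retains the order of the list.
\end{lemma}

\begin{proof}
For each of the $O(\log^d N)$ shapes whose lengths are powers of two, we label the substrings of that shape with integers from $[N]$. Two of them get the same label exactly when they are equal. Single letters are labeled by sorting. Every other shape is labeled in $O(N)$ time by radix sorting the pairs of labels of its two halves.

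An arbitrary rectangular substring is covered by $2^d$ labeled substrings aligned with its corners. For a fixed shape, these $2^d$ labels determine the substring. To partition a list, we refine it by each of the labels in turn. Each current class is distributed into a global array of $N$ buckets, and afterwards only the buckets used are emptied.
\end{proof}

All algorithms below start with this preprocessing. In particular, they can test in $O(1)$ time whether a given box is matching.

\section{Near-Linear Search}

This section proves Theorem~\ref{thm:cover}.

\subsection{Algorithm for a Single Window}

\begin{lemma}\label{lem:window}
Let $X$ be a window given by sorted lists, and let $k_i=|L_i|+|R_i|$. In $O(k_1\cdots k_d)$ time one can list matching boxes of $X$ such that every matching box of $X$ contains a listed box.
\end{lemma}

\begin{proof}
The procedure $\Search(X)$ is as follows.
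\begin{enumerate}
\item If $B_X$ is matching, report it and return.
\item Otherwise choose a direction $i$ in which the faces of $B_X$ differ. Partition the positions $p\in L_i\cup R_i$ into classes according to $M_i(p,B_X)$. We say that the call \emph{splits direction $i$}.
\item For every class $K$ that meets both $L_i$ and $R_i$, call $\Search$ on the window obtained from $X$ by replacing $(L_i,R_i)$ with $(L_i\cap K,R_i\cap K)$. The other lists are passed by reference.
\end{enumerate}

\paragraph{Correctness.}
A split produces at least two classes, so the recursion terminates. Every reported box is matching and belongs to $X$. Let $B$ be a matching box of $X$. If $B_X$ is reported, then $B$ contains a reported box. Otherwise, since $B_X\subseteq B$, Fact~\ref{fact:mono} puts $\ell_i$ and $r_i$ in the same class. Then $B$ belongs to the window of a recursive call, and the claim follows by induction.

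\paragraph{Complexity.}
Apart from its recursive calls, a call costs $O(1)$ if it reports a box and $O(k_i)$ if it splits direction $i$. Define the potential
\[
\Phi(X)=\prod_{j=1}^d(k_j-1).
\]
Suppose that $X$ splits direction $i$ into $t\ge2$ classes, and put $\Pi=\prod_{j\ne i}(k_j-1)$. The children $Y$ of $X$ satisfy
\begin{equation}\label{eq:drop}
\sum_Y\Phi(Y)\le\Pi\sum_K(|K|-1)=\Pi(k_i-t)=\Phi(X)-(t-1)\Pi .
\end{equation}

For a child $Y$, the boxes $B_Y$ and $B_X$ have the same range in every direction other than $i$. The two endpoints of $B_Y$ in direction $i$ lie in one class. Hence the faces of $B_Y$ in direction $i$ are equal, and $Y$ does not split direction $i$. So $Y$ costs $O(k_j)$ for some $j\ne i$. Since all the $k_j$ are at least $2$, we have $k_j\le2\Pi$.

There are at most $t\le2(t-1)$ children. By~\eqref{eq:drop}, they cost $O(\Phi(X)-\sum_Y\Phi(Y))$ in total. These differences telescope over the recursion tree and sum to at most the potential of the root. The root call itself costs $O(\max_i k_i)$.
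\end{proof}

\subsection{Combining the Windows}

The next lemma is a one-dimensional well-separated pair decomposition~\cite{CK95}.

\begin{lemma}\label{lem:pairs}
For $n\ge2$ and $\eps\in(0,1)$, one can construct a family of pairs $(L,R)$ of intervals of $[n]$, with $\max L<\min R$, such that:
\begin{enumerate}
\item every $\ell<r$ in $[n]$ satisfies $(\ell,r)\in L\times R$ for some pair;
\item every pair satisfies $\min R-\max L\ge(1-\eps)(\max R-\min L)$;
\item the sum of $|L|+|R|$ over all pairs, and the construction time, are $O(\eps^{-1}n\log n)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $q=\lceil2/\eps\rceil$. At level $k\ge0$, where $2^k\le n$, partition $[n]$ into intervals according to the index $\lfloor p/2^k\rfloor$. Take all pairs of level-$0$ intervals whose indices differ by a number in $[1..2q)$. For each $k\ge1$, take all pairs of level-$k$ intervals whose indices differ by a number in $[q..2q)$.

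Given $\ell<r$, consider the least $k$ at which their indices differ by less than $2q$. If $k\ge1$, they differed by at least $2q$ at level $k-1$, so they differ by at least $q$ at level $k$. This proves the first property.

The second property is trivial at level $0$. At a higher level with index difference $j\ge q$, the ratio of the two distances is at least $(j-1)/(j+1)\ge1-\eps$. Finally, each position lies in fewer than $4q$ pairs per level.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cover}]
Apply Lemma~\ref{lem:pairs} in every direction. Each choice of one pair per direction is a window, and we run Lemma~\ref{lem:window} on all of these windows. A matching box $B$ belongs to one of them, so it contains a reported box of that window. By the second property, the sides of the reported box are at least $1-\eps$ times those of $B$.

The bound of Lemma~\ref{lem:window} is a product over the directions. Its sum over all windows is therefore $\prod_iO(\eps^{-1}n_i\log n_i)=O(N\eps^{-d}\log^d N)$.
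\end{proof}

\section{Maximum Matching Box}

This section proves Theorem~\ref{thm:exact}. Call a window \emph{$(D,H)$-balanced} if $L_i$ and $R_i$ are intervals of length $H$ in $D$ directions, called \emph{free}, and are singletons in the remaining directions, called \emph{fixed}. Such a window has $H^{2D}$ boxes. The main step is the following lemma.

\begin{lemma}\label{lem:balanced}
For every integer $c\ge5$ there is a $D\ge4$ such that the following holds for all $d\ge D$. If $H$ is the $c$th power of an integer, then a maximum matching box of a $(D,H)$-balanced window can be found in $\Ot(H^{2D-4+16/c})$ time.
\end{lemma}

Sections~\ref{sec:tests}--\ref{sec:balanced} prove this lemma. We fix the window and number its free directions $1,\dots,D$.

\subsection{Tests and Certificates}\label{sec:tests}

Each free direction $i$ has two \emph{variables}, $i^-$ and $i^+$, with values in $[0..H)$. An assignment $y$ describes the box with
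\[
\ell_i=\max L_i-y(i^-),\qquad r_i=\min R_i+y(i^+).
\]
Its perimeter is a constant plus twice the sum of all values.

A \emph{corner} is a set $C$ containing exactly one variable of each free direction. Let $o_j=\max L_j$. The \emph{orthant} $O_C(y)$ is the part of the box whose range in a free direction $j$ is $[\ell_j..o_j]$ if $j^-\in C$, and $[o_j..r_j]$ if $j^+\in C$. In the fixed directions it has the full range of the box. The orthant depends only on the values of $C$ and grows with them. The $2^D$ orthants cover the box.

A \emph{sector} $E$ is a corner with the variable of one direction $i$ removed. An assignment $z$ to $E$ determines an orthant $O$ in all directions except $i$. For $p,p'\in L_i\cup R_i$, write $p\sim_z p'$ if $M_i(p,O)=M_i(p',O)$. By Fact~\ref{fact:mono}, this equivalence becomes finer as $z$ increases. The box of $y$ is matching if and only if both of the following hold:
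\begin{itemize}
\item[(M1)] every orthant $O_C(y)$ has equal faces in every fixed direction;
\item[(M2)] $\ell_i\sim_{y|_E}r_i$ for every sector $E$, where $i$ is the direction missing from $E$.
\end{itemize}

\paragraph{Tests.}
A \emph{test} $\tau$ consists of a corner $C_\tau$, an \emph{owner} $x_\tau\in C_\tau$, and a predicate on the values of $C_\tau$. It is \emph{descending} if it stays true when variables other than the owner decrease. It is \emph{ascending} if it stays true when they increase.

Given an integer $s_E\in[0..\lfloor\log_2(2H)\rfloor]$ for every sector $E$, we use the following tests.
\begin{itemize}
\item For each corner $C$, the descending test $\tFix(C)$ states (M1) for $C$. Its owner is an arbitrary variable of $C$.
\item For each sector $E$ missing direction $i$ and each $x\in\{i^-,i^+\}$, there are two tests with corner $E\cup\{x\}$ and owner $x$. Consider the $\sim_{y|_E}$-class of $\ell_i$ if $x=i^-$, and of $r_i$ if $x=i^+$. The descending test $\tBig(E,x)$ states that this class has at least $2^{s_E}$ elements. The ascending test $\tSmall(E,x)$ states that it has fewer than $2^{s_E+1}$ elements.
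\end{itemize}
By Lemma~\ref{lem:names}, all class sizes can be tabulated in $O(H^D)$ time. Each test can then be evaluated in $O(1)$ time.

\paragraph{Rounding.}
Let $w=H^{4/c}$, and split $[0..H)$ into \emph{blocks} of length $w$. A value $v$ has \emph{block index} $\lfloor v/w\rfloor$ and \emph{offset} $v\bmod w$.

Let $T\subseteq C_\tau\setminus\{x_\tau\}$. To \emph{round $\tau$ outside $T$}, we move each variable of $C_\tau\setminus(T\cup\{x_\tau\})$ to the upper end of its block if $\tau$ is descending, and to the lower end if $\tau$ is ascending. If a test holds after rounding, then it also holds before rounding.

\begin{definition}[Type]
A \emph{type} specifies all the integers $s_E$, and a set $T_\tau\subseteq C_\tau\setminus\{x_\tau\}$ for every test $\tau$. The two $\tSmall$ tests of a sector must receive the same set. An assignment $y$ is \emph{certified} by the type if:
\begin{itemize}
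\item[(C1)] every test $\tau$ holds when rounded outside $T_\tau$;
\item[(C2)] for every sector $E$ missing direction $i$, we have $\ell_i\sim_z r_i$, where $z$ is the rounded version of $y|_E$ used by the $\tSmall$ tests of $E$.
\end{itemize}
It is \emph{tight} if, in addition, every test $\tau$ fails when rounded outside $T_\tau\setminus\{t\}$, for each $t\in T_\tau$.
\end{definition}

There are only polylogarithmically many types.

\begin{lemma}\label{lem:cert}
Every certified assignment describes a matching box. Every matching box of the window is tight for some type.
\end{lemma}

\begin{proof}
Let $y$ be certified. The $\tFix$ tests give (M1). For a sector $E$, let $z\le y|_E$ be as in (C2). The positions $\ell_i$ and $r_i$ lie in one $\sim_z$-class $K$, and $|K|<2^{s_E+1}$. Their $\sim_{y|_E}$-classes are subsets of $K$, and each has at least $2^{s_E}$ elements. These two classes must intersect, so they coincide. This gives (M2).

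Conversely, let $y$ describe a matching box. Choose $s_E$ so that the common $\sim_{y|_E}$-class of $\ell_i$ and $r_i$ has size in $[2^{s_E}..2^{s_E+1})$. All tests then hold without rounding. For each test, take an inclusion-minimal set $T_\tau$ for which it still holds. We have $\ell_i\sim_z r_i$ for every $z\le y|_E$. This gives (C2). It also shows that the two $\tSmall$ tests of $E$ agree under every rounding, so they can be given the same minimal set.
\end{proof}

\begin{lemma}\label{lem:rule}
Fix a type, a test $\tau$ and a variable $t\in T_\tau$. There is a function $\varphi$ of the values of $C_\tau\setminus\{t\}$ such that every tight assignment satisfies
\begin{equation}\label{eq:rule}
\lfloor y(t)/w\rfloor=\varphi\bigl(y|_{C_\tau\setminus\{t\}}\bigr).
\end{equation}
The function takes values in $[0..H/w)$, is non-increasing in every argument other than $x_\tau$, and can be evaluated in $O(\log H)$ time.
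\end{lemma}

\begin{proof}
Round $\tau$ outside $T_\tau$ and let only $t$ vary. If $\tau$ is descending, let $\theta$ be the largest value of $t$ for which it holds, or $0$ if there is none. If $\tau$ is ascending, let $\theta$ be the smallest such value, or $H-1$ if there is none. In both cases $\theta$ can be found by binary search. Since rounding is monotone, $\theta$ is non-increasing in every argument other than the owner. Set $\varphi=\lfloor\theta/w\rfloor$.

For a tight $y$, the test holds at $y(t)$ and fails at the end of the block to which $y(t)$ would be rounded. Hence $\theta$ lies in that block.
\end{proof}

We call~\eqref{eq:rule} a \emph{rule} with \emph{target} $t$, corner $C_\tau$ and owner $x_\tau$. A rule \emph{reads} the variables of its corner.

\subsection{Two Separate Groups or Four Rules}

Fix a type. Two variables of different directions are \emph{linked} if both lie in $T_\tau\cup\{x_\tau\}$ for some test $\tau$. At least one of them then lies in $T_\tau$. So there is a rule that reads both variables and has one of them as its target.

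\begin{lemma}\label{lem:dichotomy}
For every $c\ge5$ there is a $D$ such that every type satisfies one of the following.
\begin{itemize}
\item[(A)] There are sets $P$ and $P'$ of $c$ variables each, from $2c$ different directions, such that no variable of $P$ is linked to a variable of $P'$.
\item[(B)] There are four rules with distinct targets and the following property. Given the offsets of the targets and the values of all other variables, at most one assignment satisfies the four rules, and it can be found in $\Ot(1)$ time.
\end{itemize}
\end{lemma}

\begin{proof}
A \emph{pattern} is a pair of signs $\pi=(\alpha,\beta)$. For directions $i<j$ with $i^\alpha$ and $j^\beta$ linked, fix a rule $\rho_\pi(i,j)$ that reads both and targets one of them. Color each triple of directions $i<j<k$ by recording, for every pattern $\pi$:
\begin{enumerate}
\item whether $\rho_\pi(i,j)$ exists and, if so, whether its target is in direction $i$ or $j$, and which of $k^-,k^+$ it reads;
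\item for each of the three pairs in the triple, whether the pair has a $\pi$-rule whose owner is in the third direction.
\end{enumerate}
The number of colors is an absolute constant. By Fact~\ref{fact:ramsey}, for large $D$ there is a monochromatic set of $2c+1$ directions. Rename them $1,\dots,2c+1$, preserving their order. Below we refer only to these directions.

All answers in item~2 are negative. Indeed, each of the pairs $\{1,2\}$, $\{1,4\}$ and $\{3,4\}$ occupies the same positions in two triples of $[4]$, and the owner of a rule cannot lie in two directions.

If the rules of some pattern $(\alpha,\beta)$ do not exist, then (A) holds with
\[
P=\{1^\alpha,\dots,c^\alpha\},\qquad P'=\{(c+1)^\beta,\dots,(2c)^\beta\}.
\]
Otherwise $\rho_\pi(i,j)$ exists for every $\pi$ and all $i<j\le2c$. Each pattern then has a \emph{target sign}, which is the sign of the targets of its rules. It also has a \emph{tail sign} $\gamma$: the rule $\rho_\pi(i,j)$ reads $k^\gamma$ for every $k>j$, and hence does not read $k^{-\gamma}$.

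Call a sequence of rules \emph{triangular} if no rule reads the target of a later one. Four triangular rules give (B), because the block indices of their targets can be computed in order. We distinguish three cases.

\paragraph{Case 1: the target and tail signs of some pattern $\pi$ differ.}
The rules $\rho_\pi(1,2)$, $\rho_\pi(3,4)$, $\rho_\pi(5,6)$ and $\rho_\pi(7,8)$ are triangular.

\medskip
In the remaining cases, the target and tail signs agree for every pattern.

\paragraph{Case 2: the patterns $(-,+)$ and $(+,-)$ have different target signs.}
Let $\pi$ be the one with target sign $-$. The rule $\rho_\pi(2,3)$ has target $i^-$ and reads $j^+$, where $\{i,j\}=\{2,3\}$. So it does not read $j^-$. One of $\rho_{(-,-)}(1,j)$ and $\rho_{(-,-)}(j,4)$ has target $j^-$, and we take it as the second rule. Neither of these two rules reads $6^+$ or $7^+$.

The same construction with opposite signs, on directions $5,\dots,8$, gives two triangular rules with targets $6^+$ and $7^+$ in some order. Appending them yields four triangular rules.

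\paragraph{Case 3: the patterns $(-,+)$ and $(+,-)$ have the same target sign.}
By symmetry, assume that it is $-$. The rule $\rho_{(+,+)}(1,2)$ reads none of $3^-,4^-,5^-$, and we evaluate it first. The other three rules are:
\begin{center}
\begin{tabular}{ccc}
rule & target & does not read\\ \hline
$\rho_{(-,+)}(3,4)$ & $3^-$ & $4^-$\\
$\rho_{(-,+)}(4,5)$ & $4^-$ & $5^-$\\
$\rho_{(+,-)}(3,5)$ & $5^-$ & $3^-$
\end{tabular}
\end{center}
Let $u_3,u_4,u_5$ be the unknown block indices of their targets. The rules take the form
\[
u_3=f_3(u_5),\qquad u_4=f_4(u_3),\qquad u_5=f_5(u_4).
\]
By item~2, none of these rules has its owner in the third direction. Lemma~\ref{lem:rule} therefore shows that $f_3,f_4,f_5$ are non-increasing. Their composition $f_3\circ f_5\circ f_4$ is non-increasing as well. It has at most one fixed point $u_3$, which binary search finds. This proves (B).
\end{proof}

\subsection{Algorithm for Balanced Windows}\label{sec:balanced}

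\begin{proof}[Proof of Lemma~\ref{lem:balanced}]
Take $D$ from Lemma~\ref{lem:dichotomy}. The algorithm tabulates the class sizes and processes every type. The construction in Lemma~\ref{lem:dichotomy} depends only on the sets $T_\tau$, so it takes constant time.

For a type satisfying (A), the algorithm finds a certified assignment of maximum perimeter. It enumerates the values of the variables outside $P\cup P'$ and the block indices of those in $P\cup P'$. Only the offsets in $P\cup P'$ remain to be chosen.

A condition in (C1) depends on offsets only through $T_\tau\cup\{x_\tau\}$. A condition in (C2) depends on offsets only through $T_\tau\cup\{i^-,i^+\}$, where $\tau$ is either $\tSmall$ test of the sector. In both sets, any two variables of different directions are linked. Thus no condition depends on offsets from both $P$ and $P'$. The perimeter is additive, so the algorithm optimizes the offsets of $P$ and of $P'$ separately, by exhaustive search.

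For a type satisfying (B), the algorithm enumerates the offsets of the four targets and the values of all other variables. It solves the four rules and tests whether the resulting box is matching.

The output is the best matching box found over all types.

\paragraph{Correctness.}
By Lemma~\ref{lem:cert}, every box retained is matching, and a maximum matching box is tight for some type. If that type is processed under (A), the algorithm finds a box that is at least as good. If it is processed under (B), the box satisfies the four rules and is enumerated.

\paragraph{Complexity.}
Case (A) takes $O\bigl((H^{2D}/w^{2c})\cdot w^c\bigr)=O(H^{2D-4})$ time. Case (B) takes $\Ot(H^{2D-4}w^4)=\Ot(H^{2D-4+16/c})$ time. There are $\Ot(1)$ types, and the tables take $O(H^D)$ time.
\end{proof}

\subsection{Combining the Balanced Windows}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Choose an integer $c>\max\{4,20/\eta\}$, take $D$ from Lemma~\ref{lem:balanced}, and let $d_0=D+4c$. Set
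\[
H=\bigl\lfloor n^{(1-1/c)/c}\bigr\rfloor^c=\Theta(n^{1-1/c}).
\]
Pad the string with new, pairwise distinct letters until $H$ divides its length in every direction. This creates no matching box. Indeed, all vertices of a matching box carry the same letter, and a box containing a new cell has a new cell as a vertex.

Cut every axis into intervals of length $H$. A box is \emph{thin} in direction $i$ if $\ell_i$ and $r_i$ lie in the same interval. There are $O(n^{2d}(H/n)^{4c})=O(n^{2d-4})$ boxes that are thin in at least $4c$ directions. We test each of them directly.

Every other box has at least $D$ directions in which it is not thin. It therefore belongs to a $(D,H)$-balanced window obtained by choosing $D$ directions, two different intervals in each of them, and two positions in each remaining direction. There are $O((n/H)^{2D}n^{2(d-D)})$ such windows. Applying Lemma~\ref{lem:balanced} to all of them takes
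\[
\Ot\bigl(n^{2d}H^{-4+16/c}\bigr)\le\Ot\bigl(n^{2d-4+20/c}\bigr)\le O\bigl(n^{2d-4+\eta}\bigr)
\]
time.
\end{proof}

\section{Lower Bounds}

This section proves Theorems~\ref{thm:clique} and~\ref{thm:hyper} and Corollary~\ref{cor:eps}. Both reductions use the same intermediate problem.

\subsection{Encoding Obstacles}

Let $m\ge1$. A \emph{configuration} is a pair $(a,b)$ of vectors from $[0..m]^d$. We write $|a|$ for the sum of the coordinates of $a$. For $S\subseteq[d]$, the \emph{$S$-vector} of the configuration takes its coordinates in $S$ from $b$ and its other coordinates from $a$.

An \emph{obstacle} is a triple $(S,i,v)$ with $S\subseteq[d]$, $i\in[d]$ and $v\in[0..m]^d$. It \emph{blocks} a configuration with $S$-vector $y$ if
\[
y_i=v_i\qquad\text{and}\qquad y_j\ge v_j\ \text{ for all }j\ne i.
\]

\begin{lemma}\label{lem:obstacles}
Let $\cA,\cB\subseteq[0..m]^d$, where $|a|=\alpha$ for all $a\in\cA$ and $|b|=\beta$ for all $b\in\cB$. Given these sets and a set of obstacles, one can construct in $O(m^d)$ time a threshold and a binary $d$-string with $n_1=\dots=n_d=O(m)$. The string has a matching box whose perimeter reaches the threshold if and only if some configuration in $\cA\times\cB$ is unblocked.
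\end{lemma}

\begin{proof}
First add the obstacle $(\emptyset,1,v)$ for every $v$ that is not coordinatewise at most a vector of $\cA$. These vectors are found by dynamic programming over the grid in $O(m^d)$ time. The new obstacles block exactly the configurations in which $a$ is not dominated by a vector of $\cA$. Add the obstacles $([d],1,v)$ for $\cB$ in the same way. The unblocked configurations with $|a|+|b|\ge\alpha+\beta$ are now exactly the originally unblocked configurations in $\cA\times\cB$.

Let $K=6dm$ and $W=K+3m$. Index the string by $[-W..W]^d$, and associate with each configuration the box
\[
B(a,b)=\prod_{i=1}^d[-(K+3a_i)\,..\,K+3b_i].
\]
Its perimeter is $4dK+6(|a|+|b|)$. The threshold is $4dK+6(\alpha+\beta)$.

Call an integer \emph{regular} if its absolute value is $K+3v$ for some $v\in[0..m]$. All cells contain $0$, except for the following cells, which contain $1$.
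\begin{itemize}
\item \emph{Guards.} For each direction $i$ and each non-regular $x\in[3..W]$, take the cell with $i$th coordinate $-x$ and all other coordinates $0$. Also take the cell with $i$th coordinate $x$ and all other coordinates $1$.
\item \emph{Obstacle cells.} For each obstacle $(S,i,v)$, let $e=1$ if $i\notin S$ and $e=2$ if $i\in S$. Take the cell $p$ with $|p_i|=K+3v_i$ and $|p_j|=K+3v_j-e$ for $j\ne i$, whose positive coordinates are exactly those in $S$.
\end{itemize}

Suppose that a box has $\ell_i>-3$ or $r_i<3$ for some $i$. Half its perimeter is then at most
\[
(2d-1)W+2=2dK-3m+2<2dK,
\]
so it is below the threshold. It remains to consider boxes with $\ell_i\le-3$ and $r_i\ge3$ for all $i$.

If some $\ell_i$ or $r_i$ is not regular, the corresponding face contains a guard. The opposite face has a $0$ in the same position, so the box is not matching. Every other box has the form $B(a,b)$. Its faces contain no guard, since guards have no regular coordinate.

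The only regular coordinate of the cell of an obstacle $(S,i,v)$ is the $i$th. So this cell can lie only on a face in direction $i$. Moreover, $K+3v_j-e\le K+3y_j$ holds exactly when $v_j\le y_j$. Hence the cell lies on a face of $B(a,b)$ exactly when the obstacle blocks $(a,b)$.

Finally, consider the coordinates of a $1$ within its face. Their absolute values are congruent to $2$ modulo $3$ on the face at $\ell_i$, and to $1$ modulo $3$ on the face at $r_i$. Opposite faces are therefore equal if and only if both contain only zeros. Thus $B(a,b)$ is matching if and only if $(a,b)$ is unblocked.
\end{proof}

\subsection{Reduction from Cliques}

The next lemma gives an antichain that survives the erasure of any one coordinate.

\begin{lemma}\label{lem:code}
Let $d\ge4$ and $m=2d^3n$. There is a map $a\colon[n]^{d-3}\to[0..m]^d$, computable in constant time, such that $|a(x)|$ does not depend on $x$ and the following holds for every $i\in[d]$. If $a(x')_j\ge a(x)_j$ for all $j\ne i$, then $x'=x$.
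\end{lemma}

\begin{proof}
For $t\in\{d-2,d-1,d\}$, let $\Lambda_t$ be the quadratic polynomial that equals $1$ at $t$ and $0$ at the other two of these points. The points are consecutive, so $\Lambda_t$ takes integer values at integers. Also $|\Lambda_t(j)|\le d^2$ for $j\in[d]$. Define $u(x)\in\mathbb Z^d$ by
\[
u(x)_j=x_j\quad(j\le d-3),\qquad u(x)_t=-\sum_{j\le d-3}\Lambda_t(j)\,x_j\quad(t\ge d-2).
\]
By Lagrange interpolation,
\begin{equation}\label{eq:moments}
\sum_{j=1}^d f(j)\,u(x)_j=0\qquad\text{for every polynomial $f$ of degree at most $2$.}
\end{equation}
Set $a(x)_j=u(x)_j+d^3n$. These numbers lie in $[0..m]$, and their sum is constant by~\eqref{eq:moments} with $f=1$.

Suppose that $\Delta=a(x')-a(x)$ is nonnegative outside coordinate $i$. By~\eqref{eq:moments}, $\sum_j(j-i)^2\Delta_j=0$. Hence $\Delta_j=0$ for all $j\ne i$. Since $\sum_j\Delta_j=0$, also $\Delta_i=0$, and so $x'=x$.
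\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:clique}]
Let the graph have vertex set $[n]$, and let $m=2d^3n$. We look for tuples $x\in[n]^{d-3}$ and $z\in[n]^{d-1}$ whose $2d-4$ entries are pairwise adjacent. Encode $x$ by the vector $a(x)$ of Lemma~\ref{lem:code}, and encode $z$ by
\[
b(z)=\Bigl(z_1,\dots,z_{d-1},\;dn-\sum_j z_j\Bigr).
\]
Let $\cA$ and $\cB$ consist of the encodings of those tuples $x$ and $z$, respectively, whose own entries are pairwise adjacent.

It remains to check adjacency between $x$ and $z$. Consider each $x$, each $i\in[d-1]$, and each vertex $g$ that is not adjacent to some entry of $x$. Add the obstacle $(\{i\},i,v)$, where $v$ is $a(x)$ with its $i$th coordinate replaced by $g$. By Lemma~\ref{lem:code}, this obstacle blocks $(a(x'),b(z))$ exactly when $x'=x$ and $z_i=g$.

The unblocked configurations in $\cA\times\cB$ are therefore exactly the encodings of $(2d-4)$-cliques. Lemma~\ref{lem:obstacles} completes the reduction. It takes $O(n^d)$ time, and $d<2d-4$ because $d\ge5$.
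\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:eps}]
In an $n\times\dots\times n$ string, half of any perimeter is an integer smaller than $dn$. An approximation with $\eps=1/(dn)$ is therefore exact. It would take $\Ot(n^{d+c})$ time with $d+c<2d-4$, contradicting Theorem~\ref{thm:clique}.
\end{proof}

\subsection{Reduction from Hypercliques}

A $k$-hyperclique is a set of $k$ vertices all of whose $h$-subsets are edges.

\begin{proof}[Proof of Theorem~\ref{thm:hyper}]
Write $k=2t$. For sufficiently large $t$, we can fix an integer $g$ with
\[
(1+h/t)(1+1/g)\le1+\eps/4.
\]
Add isolated vertices so that the vertex set is a prime field $\mathbb F_q$ with $t+h\le q=O(n)$. We look for $x,z\in\mathbb F_q^t$ that together form a hyperclique.

Extend $x$ to a Reed--Solomon codeword~\cite{RS60}. That is, list the values at $t+h$ fixed points of the polynomial of degree less than $t$ that takes the values $x_1,\dots,x_t$ at the first $t$ points. Any $t$ symbols of this word determine $x$. Extend $z$ by $h$ zeros.

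Let $\mu=\lceil q^{1/g}\rceil$ and $m=g\mu$. Replace each symbol of the two words by a group of $g+1$ integers. The group consists of the $g$ digits of the symbol in base $\mu$, followed by the number that brings their sum to $m$. This gives vectors $a(x)$ and $b(z)$ in dimension $d=(t+h)(g+1)$. Let $\cA$ and $\cB$ be the sets of all such vectors.

For $Q\subseteq[t]$ with $|Q|\le h$, let $S$ be the union of the groups indexed by $Q$. The $S$-vector of $(a(x),b(z))$ contains $z|_Q$ and at least $t$ symbols of the codeword. It therefore determines both $x$ and $z|_Q$. Add the obstacle $(S,1,v)$ for every such $S$-vector $v$ for which $x$ and $z|_Q$ together repeat a vertex or contain an $h$-subset that is not an edge.

All these $S$-vectors have the same sum. Hence, within $\cA\times\cB$, the obstacle blocks exactly the configurations whose $S$-vector equals $v$. Any $h$ entries of $(x,z)$ are covered by some $Q$. The unblocked configurations are thus exactly the encodings of $k$-hypercliques.

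Lemma~\ref{lem:obstacles} gives a binary string of size $N=O(\mu^d)=O(n^{t(1+\eps/4)})$, and the whole construction takes $O(N)$ time. The assumed algorithm then runs in time
\[
O\bigl(n^{k(1-\eps/2)(1+\eps/4)}\bigr)\le O\bigl(n^{(1-\eps/4)k}\bigr).\qedhere
\]
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{ABV18} A. Abboud, A. Backurs, V. Vassilevska Williams. If the current clique algorithms are optimal, so is Valiant's parser. \emph{SIAM J. Comput.} 47(6), 2018.
\bibitem{ABDN18} A. Abboud, K. Bringmann, H. Dell, J. Nederlof. More consequences of falsifying SETH and the orthogonal vectors conjecture. \emph{STOC}, 2018.
\bibitem{ALPPW26} J. Alman, B. Li, N. Pant, K. Pratt, R. Williams. Finding hypercliques faster than brute force. arXiv:2611.05082, 2026.
\bibitem{ALMS20} A. Amir, G. M. Landau, S. Marcus, D. Sokol. Two-dimensional maximal repetitions. \emph{Theor. Comput. Sci.} 812, 2020.
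\bibitem{Ber66} R. Berger. The undecidability of the domino problem. \emph{Mem. Amer. Math. Soc.} 66, 1966.
\bibitem{BFG24} I. Boneh, D. Fried, S. Golan, M. Kraus, A. Micl\u{a}u\c{s}, A. Shur. Searching 2D-strings for matching frames. \emph{CPM}, LIPIcs 296, 10:1--10:19, 2024. arXiv:2310.02670.
\bibitem{BG26} K. Bringmann, E. Gorbachev. Separations between submodular-like graph widths. arXiv:2611.17307, 2026.
\bibitem{CK95} P. B. Callahan, S. R. Kosaraju. A decomposition of multidimensional point sets with applications to $k$-nearest-neighbors and $n$-body potential fields. \emph{J. ACM} 42(1), 1995.
\bibitem{Chan10} T. M. Chan. A (slightly) faster algorithm for Klee's measure problem. \emph{Comput. Geom.} 43(3), 2010.
\bibitem{CIMY26} T. M. Chan, R. Itakura, Z. Ma, Y. Yu. The 3-uniform hyperclique hypothesis is false. arXiv:2611.06813, 2026.
\bibitem{CGG24} P. Charalampopoulos, P. Gawrychowski, S. Ghazawi. Optimal bounds for distinct quartics. \emph{ICALP}, 2024.
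\bibitem{CRRWZ20} P. Charalampopoulos, J. Radoszewski, W. Rytter, T. Wale\'n, W. Zuba. The number of repetitions in 2D-strings. \emph{ESA}, 2020.
\bibitem{CuKa95} K. Culik II, J. Kari. An aperiodic set of Wang cubes. \emph{J. Univers. Comput. Sci.} 1, 675--686, 1995.
\bibitem{Fis26} N. Fischer. The hyperclique hypothesis is false. arXiv:2611.03880, 2026.
\bibitem{Gale63} D. Gale. Neighborly and cyclic polytopes. \emph{Proc. Sympos. Pure Math.} 7, 1963.
\bibitem{GKWW12} P. Giannopoulos, C. Knauer, M. Wahlstr\"om, D. Werner. Hardness of discrepancy computation and $\eps$-net verification in high dimension. \emph{J. Complexity} 28(2), 2012.
\bibitem{GK23} E. Gorbachev, M. K\"unnemann. Combinatorial designs meet hypercliques: higher lower bounds for Klee's measure problem and related problems in dimensions $d\ge4$. \emph{SoCG}, 2023.
\bibitem{JR21} E. Jeandel, M. Rao. An aperiodic set of 11 Wang tiles. \emph{Advances in Combinatorics}, 2021.
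\bibitem{KMR72} R. M. Karp, R. E. Miller, A. L. Rosenberg. Rapid identification of repeated patterns in strings, trees and arrays. \emph{STOC}, 1972.
\bibitem{NP85} J. Ne\v{s}et\v{r}il, S. Poljak. On the complexity of the subgraph problem. \emph{Comment. Math. Univ. Carolin.} 26(2), 1985.
\bibitem{PT87} R. Paige, R. E. Tarjan. Three partition refinement algorithms. \emph{SIAM J. Comput.} 16(6), 1987.
\bibitem{Ram30} F. P. Ramsey. On a problem of formal logic. \emph{Proc. London Math. Soc.} 30, 1930.
\bibitem{RS60} I. S. Reed, G. Solomon. Polynomial codes over certain finite fields. \emph{J. SIAM} 8(2), 1960.
\bibitem{ST83} D. D. Sleator, R. E. Tarjan. A data structure for dynamic trees. \emph{J. Comput. Syst. Sci.} 26(3), 1983.
\bibitem{Wang61} H. Wang. Proving theorems by pattern recognition II. \emph{Bell Syst. Tech. J.} 40, 1--41, 1961.
\end{thebibliography}

\end{document}
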